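\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dF}{\mathrm{D}_{\Phi}}
\newcommand{\En}{\mathcal{E}_n}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The optimal uniform-in-time rate for empirical measures\\ in dimension-free metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
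Han, Hu and Long introduced integral probability metrics whose test functions are uniformly Lipschitz and have Rademacher complexity of order $n^{-1/2}$. They bounded the distance between an $n$-particle empirical measure and its McKean--Vlasov limit, maximized over a time interval, by $\sqrt{\log n/n}$. We show that under their hypotheses the optimal rate is $\log^* n/\sqrt n$, where $\log^*$ is the iterated logarithm. The upper bound does not depend on the dimension. A matching lower bound holds in every dimension, already for the Ornstein--Uhlenbeck process. In dimension four, one class and one uniform translation attain it for all $n$. In particular the rate $n^{-1/2}$, known for kernel and Barron classes, is false in general. For independent processes we determine the optimal rate, up to absolute constants, for every concave mean-square modulus of continuity.
\end{abstract}

\section{Introduction}\label{sec:intro}

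In the Wasserstein metric, the empirical measure of $n$ samples in $\RR^d$ typically converges at the rate $n^{-1/d}$ when $d\ge3$ \cite{Du69,FG}. Han, Hu and Long \cite{HHL} avoid this dependence on $d$ by working with
\[
\dF(\mu,\nu)=\sup_{f\in\Phi}\Bigl|\int f\ud(\mu-\nu)\Bigr|,
\]
where the functions in $\Phi$ are uniformly Lipschitz and $\Phi$ has Rademacher complexity of order $n^{-1/2}$. At a fixed time they obtain the rate $n^{-1/2}$. Their estimates over a whole time interval lose a logarithm, both for independent processes \cite[Theorem 2.11]{HHL} and for the McKean--Vlasov particle system, where the bound is
\begin{equation}\label{eq:old}
\EE\sup_{0\le t\le T}\dF^2(\mu_t,\bar\mu^n_t)\le C\,\frac{\log n}{n}
\end{equation}
\cite[Theorem 4.3]{HHL}. In \cite[Appendix B]{HHL} they remove the logarithm for the unit balls of reproducing kernel Hilbert spaces, the Barron space and flow-induced spaces, using the structure of those classes. This raises the question whether it can always be removed.

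To our knowledge, \eqref{eq:old} is the best available bound for general $\Phi$. Other dimension-free results on propagation of chaos, such as \cite{AL,ST,ZS}, use smoothness or a special form of the interaction, and they measure the error differently. Kuelbs, Kurtz and Zinn \cite{KKZ} study empirical processes of time-dependent data indexed by half-lines. The closest general tools are the chain rules of Maurer \cite{Ma} and of Chu and Raginsky \cite{CR}. These need additional information on $\Phi$: either its entropy in the uniform norm, or a bound on the complexity of the increments $(f(x^i)-f(y^i))_{i\le n}$ that is proportional to the distance between the two samples. The assumptions of \cite{HHL} provide no such bound.

We answer the question negatively and find the exact loss. Put $\tau_0=1$, $\tau_{k+1}=e^{\tau_k}$, and
\[
\log^*x=\min\{k\ge1:\ x\le\tau_k\},\qquad x\ge1.
\]
This function is unbounded, but $\log^*n\le4$ for $n\le10^{10^6}$. We prove the following.
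\begin{enumerate}
\item With no additional hypothesis, the right side of \eqref{eq:old} can be replaced by $C(\log^*n)^2/n$, and this order is optimal in every dimension (Theorem~\ref{thm:MV}).
\item For independent processes with any prescribed concave mean-square modulus of continuity, the optimal rate is given by an explicit formula (Theorem~\ref{thm:main}). For H\"older moduli it is $\log^*n/\sqrt n$ (Corollary~\ref{cor:rates}).
\item A single class on $\RR^4$ and a cube moving at constant speed attain this rate for all $n$ (Theorem~\ref{thm:cube}). Nondegenerate noise does not improve the worst case, even on $\RR$ (Theorem~\ref{thm:OU}).
\item If only the first moment of the modulus is controlled, as in \cite[Theorem 2.11]{HHL}, the error is $o(\sqrt{\log n/n})$ for each law, while the worst case over laws is of order $\sqrt{\log n/n}$ (Theorem~\ref{thm:first}).
\end{enumerate}

The upper bound combines chaining \cite{Du67} with concentration of suprema, as do \cite{HHL,Ma}. What is new is the choice of scales. Each link of the chain costs a constant however short it is, but at that cost one can pass from increments of size $\delta$ to a time mesh $\exp(-\delta^{-2})$. The lower bound uses sums of signed bumps, a classical device in matching problems \cite{AKT}. We arrange them on a tree in such a way that time encodes the signs.

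\medskip
\noindent{\bf Notations.} We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm and $\|Z\|_{L^2}=(\EE Z^2)^{1/2}$. The variables $\xi_i$ are independent uniform signs, independent of everything else. For a random variable $\zeta$ with i.i.d.\ copies $\zeta^i$, we put $(P_n-P)\zeta=\frac1n\sum_{i\le n}\zeta^i-\EE\zeta$. In Sections~\ref{sec:rate} and~\ref{sec:examples}, $c$ and $C$ are positive absolute constants that may change from line to line, and $\asymp$ denotes equality up to such constants. A subscript indicates dependence on a parameter.

\section{Convergence Rates for Stochastic Processes}\label{sec:rate}

We use the conditions of \cite[Assumption 2.2]{HHL}.

\begin{assu}[function class]\label{as:class}
The class $\Phi$ of functions on $\RR^d$ satisfies:
\begin{enumerate}
\item[(a)] a finite signed measure that annihilates $\Phi$ is zero;
\item[(b)] $\Lip(f)\le A_1$ for all $f\in\Phi$;
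\item[(c)] for all $n$ and all $x^1,\dots,x^n\in\RR^d$,
\[
\EE\sup_{f\in\Phi}\Bigl|\sum_{i=1}^n\xi_if(x^i)\Bigr|\le A_3\Bigl(\sum_{i=1}^n(1+\|x^i\|^2)\Bigr)^{1/2}.
\]
\end{enumerate}
We call $\Phi$ \emph{normalized} if this holds with $A_1=A_3=1$.
\end{assu}

Taking $n=1$ in (c) gives $|f(x)|\le A_3(1+\|x\|^2)^{1/2}$. Hence the constant $A_2=\sup_f|f(0)|$ of \cite{HHL} is at most $A_3$. By continuity, all suprema below reduce to countable ones.

\begin{rem}\label{rem:complete}
Suppose $\Phi_0$ satisfies (b) and (c) with absolute constants. Add to it the function $x\mapsto x_1$ and the unit ball of the reproducing kernel Hilbert space of $e^{-\|x-y\|^2/2}$. That ball satisfies (a)--(c) with absolute constants \cite[Theorem 3.1]{HHL}. After multiplication by a small absolute constant, the union is normalized. We call it the \emph{completion} of $\Phi_0$. A lower bound obtained from $\Phi_0$ or from $x\mapsto x_1$ holds for the completion up to an absolute factor.
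\end{rem}

Let $X$ be a continuous $\RR^d$-valued process on $[0,T]$ with marginals $\mu_t$. Let $X^1,\dots,X^n$ be independent copies and $\bar\mu^n_t=\frac1n\sum_i\delta_{X^i_t}$. We study
\[
\En=\sup_{0\le t\le T}\dF(\mu_t,\bar\mu_t^n)
\]
in terms of
\[
M^2=1+\EE\sup_t\|X_t\|^2,\qquad \Delta(x,h)=\sup_{|t-s|\le h}\|x_t-x_s\|,\qquad \omega_p(h)=\bigl(\EE\Delta(X,h)^p\bigr)^{1/p}.
\]
We always assume $M<\infty$.

\subsection{A Chaining Estimate}

We first record two standard facts.

\begin{lem}\label{lem:tools}
\begin{enumerate}
\item[(a)] Let $V_1,\dots,V_N$ be nonempty subsets of the centered ball of radius $r$ in $\RR^n$, and let $Z_k=\sup_{a\in V_k}|\sum_i\xi_ia_i|$. Then
\[
\EE\max_{k\le N}(Z_k-\EE Z_k)_+^2\le8r^2(1+\log N).
\]
\item[(b)] If $\zeta$ has variance $\lambda>0$ and $|\zeta-\EE\zeta|^2\le\kappa n\lambda$ almost surely, then
\[
\EE|(P_n-P)\zeta|\ge(3+\kappa)^{-1/2}\sqrt{\lambda/n}.
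\]
\end{enumerate}
\end{lem}

\begin{proof}
A convex $1$-Lipschitz function of independent $[0,1]$-valued variables exceeds its mean by more than $t$ with probability at most $e^{-t^2/2}$ \cite[Theorem 6.10]{BLM}. Hence $\PP(Z_k-\EE Z_k>t)\le e^{-t^2/(8r^2)}$. The left side in (a) is therefore at most $\int_0^\infty\min\{1,Ne^{-s/(8r^2)}\}\ud s=8r^2(1+\log N)$.

For (b), the sum $S=n(P_n-P)\zeta$ has $\EE S^2=n\lambda$ and $\EE S^4\le(3+\kappa)n^2\lambda^2$. H\"older's inequality gives $\EE|S|\ge(\EE S^2)^{3/2}(\EE S^4)^{-1/2}$.
\end{proof}

\begin{prop}\label{prop:chain}
Under Assumption~\ref{as:class}, for any $J\ge1$ and $T=h_0\ge h_1\ge\dots\ge h_J>0$,
\[
\sqrt n\,\|\En\|_{L^2}\le C\Bigl[JA_3M+A_1\sum_{j=0}^{J-1}\omega_2(h_j)\sqrt{\log\frac{eT}{h_{j+1}}}+A_1\sqrt n\,\omega_1(h_J)\Bigr].
\]
\end{prop}

\begin{proof}
Put $S_t(f)=\sum_i\xi_if(X^i_t)$. By symmetrization \cite[Lemma 2.3.1]{VW},
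\[
n\|\En\|_{L^2}\le2\,\bigl\|\sup_{t,f}|S_t(f)|\bigr\|_{L^2}.
\]
Let $\pi_0t=0$ and $\pi_jt=h_j\lfloor t/h_j\rfloor$ for $j\ge1$. We decompose
\begin{equation}\label{eq:chain}
S_t(f)=S_0(f)+\sum_{j=0}^{J-1}\bigl[S_{\pi_{j+1}t}(f)-S_{\pi_jt}(f)\bigr]+\bigl[S_t(f)-S_{\pi_Jt}(f)\bigr].
\end{equation}
Condition on the paths and set
\[
R^2=\sum_i\bigl(1+\sup_t\|X_t^i\|^2\bigr),\qquad r_j^2=A_1^2\sum_i\Delta(X^i,h_j)^2.
\]
Then $\|R\|_{L^2}=\sqrt n\,M$ and $\|r_j\|_{L^2}=\sqrt n\,A_1\omega_2(h_j)$.

The vectors $(f(X_0^i))_i$ have norm at most $A_3R$. By Assumption~\ref{as:class}(c) and Lemma~\ref{lem:tools}(a), $\sup_f|S_0(f)|$ has conditional $L^2$ norm at most $4A_3R$.

Next fix $j<J$. Both $\pi_jt$ and $\pi_{j+1}t$ lie in $[t-h_j,t]$ and are nondecreasing in $t$. So the pair $(s,s')=(\pi_jt,\pi_{j+1}t)$ takes at most $3T/h_{j+1}$ values. For each value, the vectors $(f(X^i_{s'})-f(X^i_s))_i$ have norm at most $r_j$. Moreover, $\sup_f|S_{s'}(f)-S_s(f)|$ has conditional mean at most $2A_3R$, by Assumption~\ref{as:class}(c) at the two times. By Lemma~\ref{lem:tools}(a), the supremum over $t$ and $f$ of the absolute value of the $j$th link in \eqref{eq:chain} has conditional $L^2$ norm at most
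\[
2A_3R+Cr_j\sqrt{\log(eT/h_{j+1})}.
\]

The last term of \eqref{eq:chain} is bounded by $A_1\sum_i\Delta(X^i,h_J)$. By independence, this has $L^2$ norm at most $A_1(n\omega_1(h_J)+\sqrt n\,\omega_2(h_J))$. We now integrate over the paths and add the bounds. The term with $\omega_2(h_J)$ is absorbed by the link $j=J-1$.
\end{proof}

For constant paths, Proposition~\ref{prop:chain} reduces to the fixed-time estimate of \cite{HHL}:
\begin{equation}\label{eq:fixed}
\|\dF(\mu_t,\bar\mu_t^n)\|_{L^2}\le CA_3M/\sqrt n.
\end{equation}

\subsection{The Optimal Rate for a Mean-Square Modulus}

\begin{defn}\label{def:mod}
A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,1]$ with $\omega(0)=0$ and $\omega(1)=1$. We associate with it
\[
u_0=1,\qquad u_{j+1}=\max\{100u_j,\ \omega(e^{-u_j})^{-2}\},\qquad J_x=\#\{j\ge0:u_j\le x\}\quad(x\ge1),
\]
and
\[
\Lambda_n(\omega)=J_n+\int_1^n\omega(e^{-u})\,\frac{\ud u}{\sqrt u}.
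\]
\end{defn}

The integral is a truncated Dudley integral for the time interval, and it is needed even for a single test function. The term $J_n$ is the additional cost of taking the supremum over $\Phi$.

\begin{thm}\label{thm:main}
Let $\omega$ be a modulus and $n\ge1$.
\begin{enumerate}
\item[(a)] If Assumption~\ref{as:class} holds and $\omega_2(h)\le Q\,\omega(h/T)$ for $0<h\le T$, then
\[
\|\En\|_{L^2}\le C(A_3M+A_1Q)\,\frac{\Lambda_n(\omega)}{\sqrt n}.
\]
\item[(b)] There are a dimension $d$, a normalized class on $\RR^d$, and a process on $[0,1]$ satisfying $\sup_t\|X_t\|\le1$ and $\Delta(X,h)\le\omega(h)$ almost surely for all $h\in(0,1]$, such that
\[
\EE\En\ge c\,\frac{\Lambda_n(\omega)}{\sqrt n}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
We prove (a) here and (b) in Section~\ref{sec:general}. Write $J=J_n$, so that $u_{J-1}\le n<u_J$. Put
\[
\varphi_j=\omega(e^{-u_j}),\qquad\Theta_n=\sum_{j=0}^{J-1}\varphi_j\sqrt{u_j}.
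\]
The recursion says that
\begin{equation}\label{eq:step}
\varphi_j\sqrt{u_{j+1}}=\max\{10\varphi_j\sqrt{u_j},\,1\}.
\end{equation}
The integral of $\omega(e^{-u})u^{-1/2}$ over $[u_j,u_{j+1}]$ lies between $\varphi_{j+1}\sqrt{u_{j+1}}$ and $2\varphi_j\sqrt{u_{j+1}}$. Together with \eqref{eq:step} and $\varphi_0\le1$, this gives
\begin{equation}\label{eq:discrete}
\Lambda_n(\omega)\asymp J_n+\Theta_n.
\end{equation}
Apply Proposition~\ref{prop:chain} with the scales $T,Te^{-u_0},\dots,Te^{-u_J}$. Since $\omega_1\le\omega_2$ and $\sqrt n\,\varphi_J\le\varphi_{J-1}\sqrt{u_J}$, we obtain
\[
\sqrt n\,\|\En\|_{L^2}\le C\Bigl[JA_3M+A_1Q\Bigl(1+\sum_{j=0}^{J-1}\varphi_j\sqrt{u_{j+1}}\Bigr)\Bigr].
\]
Claim (a) follows from \eqref{eq:step} and \eqref{eq:discrete}.
\end{proof}

\begin{cor}\label{cor:rates}
\begin{enumerate}
\item[(a)] If $\omega(h)=h^\alpha$ with $0<\alpha\le1$, then $\frac13\log^*x\le J_x\le\log^*x+C_\alpha$ and $\Lambda_n(\omega)\asymp_\alpha\log^*n$.
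\item[(b)] If $\omega(h)=\bigl(1+\frac{\log(1/h)}{1+\beta}\bigr)^{-\beta}$ with $\beta>0$, then for $n\ge3$,
\[
\Lambda_n(\omega)\asymp_\beta\begin{cases}\log\log n,&\beta>1/2,\\ \log n,&\beta=1/2,\\ n^{1/2-\beta},&\beta<1/2.\end{cases}
\]
\end{enumerate}
\end{cor}

\begin{proof}
In (a), the integral is at most $1/\alpha$, and $u_{j+1}=\max\{100u_j,e^{2\alpha u_j}\}$. Since $u_{j+1}\le e^{7u_j}\le\exp\exp\exp u_j$, we have $u_j\le\tau_{3j}$. As $x<u_{J_x}$, this gives $\log^*x\le3J_x$. Conversely, choose $j_0$ with $\alpha100^{j_0}\ge\max\{1,\log(1/\alpha)\}$. For $j\ge j_0$ we have $\alpha u_{j+1}\ge\alpha e^{2\alpha u_j}\ge e^{\alpha u_j}$. Hence $u_{j_0+k}\ge\tau_k$, and $J_x\le j_0+1+\log^*x$.

In (b), $\omega$ is concave and $\omega(e^{-u})\asymp_\beta u^{-\beta}$ for $u\ge1$. If $\beta>1/2$, the integral is bounded and $u_{j+1}\asymp_\beta u_j^{2\beta}$, so $J_n\asymp_\beta\log\log n$. If $\beta\le1/2$, then $J_n\le C\log n$ and the integral has the stated order.
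\end{proof}

\subsection{A First-Moment Modulus}

The hypothesis of \cite[Theorem 2.11]{HHL} concerns $\omega_1$ only:
\begin{equation}\label{eq:first}
\omega_1(h)\le Qh^\alpha\log^\beta(2T/h),\qquad 0<h\le T,
\end{equation}
with $\alpha,\beta>0$. The rate proved there is $n^{-1/2}(\log n)^{\max\{\beta,1/2\}}$. We improve this rate, and we show that Theorem~\ref{thm:main} would be false with $\omega_1$ in place of $\omega_2$.

\begin{thm}\label{thm:first}
\begin{enumerate}
\item[(a)] Under Assumption~\ref{as:class} and \eqref{eq:first}, $\|\En\|_{L^2}=o(\sqrt{\log n/n})$. If in addition $\EE\sup_t\|X_t\|^p<\infty$ for some $p>2$, then $\|\En\|_{L^2}=O(\log^*n/\sqrt n)$.
\item[(b)] For each $n\ge16$ there are a normalized class on $\RR$ and a process on $[0,1]$ with $M^2\le2$ and $\omega_1(h)\le2h$ such that $\EE\En\ge c\sqrt{\log n/n}$.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), use Proposition~\ref{prop:chain} with $J=2$, a fixed $h_1$, and $h_2=Tn^{-1/\alpha}$. This gives
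\[
\limsup_{n\to\infty}\sqrt{n/\log n}\,\|\En\|_{L^2}\le C_\alpha A_1\omega_2(h_1).
\]
The right side tends to $0$ with $h_1$, by dominated convergence. Under the $p$th moment condition $\omega_p$ is bounded, and $\omega_2\le\omega_1^\theta\omega_p^{1-\theta}$ for some $\theta\in(0,1)$. So $\omega_2$ is bounded by a multiple of a positive power of $h$, and Theorem~\ref{thm:main}(a) and Corollary~\ref{cor:rates}(a) apply.

For (b), let $m=\lfloor\frac14\log_2n\rfloor$ and $q=n^{-1/2}$. Let $Y$ take each value in $\{1,\dots,m\}$ with probability $q/m$, and the value $0$ otherwise. Divide $[0,1]$ into $2^m$ equal intervals indexed by $s\in\{\pm1\}^m$, and let $\psi_s$ be the tent function of height one on the interval $s$. With $s_0=0$, put
\[
X_t=q^{-1/2}\sum_s\psi_s(t)\,s_Y.
\]
Then $M^2=2$ and $\omega_1(h)\le q^{1/2}2^{m+1}h\le2h$. Take the completion of $\{x\mapsto x\}$. Testing at the peaks of the tents and maximizing over $s$ gives
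\[
\En\ge cq^{-1/2}\sum_{k=1}^m|(P_n-P)\one_{\{Y=k\}}|.
\]
Each indicator has variance at least $q/(2m)\ge1/n$. Lemma~\ref{lem:tools}(b) yields $\EE\En\ge c\sqrt{m/n}$.
\end{proof}

\section{Examples of Classes Attaining the Rate}\label{sec:examples}

Throughout this section $T=1$.

\subsection{A Tree of Test Functions}

Fix a modulus $\omega$, with $u_j$ and $\varphi_j$ as above. For $j\ge1$ set
\[
\sigma_j=u_j^{-1/2},\qquad m_j=\lfloor u_j/10\rfloor.
\]
Since $u_j\ge100^j$, we have
\begin{equation}\label{eq:param}
\sigma_j\le10^{-j},\qquad\sigma_{j+1}\le\sigma_j/10,\qquad\sigma_j\le\varphi_{j-1},\qquad\tfrac1{20}\le\sigma_j^2m_j\le1.
\end{equation}
Fix a depth $L\in\{1,2,\dots,\infty\}$. A \emph{node} of finite depth $|w|=j\le L$ is a word $w=(s_1,\dots,s_j)$ with $s_i\in\{\pm1\}^{m_i}$. The root is the empty word, and the children of $w$ are the words $ws$. A \emph{branch} $v=(s_1,s_2,\dots)$ is a word of length $L$, and $v|j$ is its prefix of length $j$.

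We call a family $(\theta_w)$ of $[0,1]$-valued functions on a set \emph{nested} if
\begin{itemize}
\item the sets $\{\theta_w>0\}$ are disjoint for distinct nodes of the same depth, and
\item $\theta_w=1$ on $\{\theta_{ws}>0\}$ for every child $ws$.
\end{itemize}

The basic example is as follows. Assign $I_\emptyset=[0,1]$ to the root. Divide the middle third of $I_w$ into equal closed intervals $I_{ws}$, one for each child. The intervals of depth $j$ have length
\begin{equation}\label{eq:length}
\ell_j=3^{-j}2^{-(m_1+\dots+m_j)}\ge e^{-u_j/2},
\end{equation}
because $j\le u_j/100$ and $m_1+\dots+m_j\le u_j/9$. Let $\chi_w$ be the continuous function on $\RR$ that equals $1$ on the middle third of $I_w$, vanishes outside $I_w$, and is affine on the two outer thirds. Then $(\chi_w)$ is nested and $\Lip(\chi_w)=3/\ell_{|w|}$. For a branch $v$, let $t_v$ be the midpoint of $I_v$ if $L<\infty$, and the point of $\bigcap_jI_{v|j}$ if $L=\infty$. Then $\chi_{v|j}(t_v)=1$ for all $j$, and $\chi_w(t_v)=0$ for all other nodes $w$.

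The next lemma is the key step. Each level of the tree can contribute a constant to the Rademacher average, but for any one configuration of points the total contribution is bounded.

\begin{lem}\label{lem:tree}
Let $(\theta_w)$ be nested on a set $\Omega$. For each $j$, let $b_{j,1},\dots,b_{j,m_j}:\Omega\to[0,1]$ be such that the sets $\{b_{j,k}>0\}$ are disjoint. For $s\in\{\pm1\}^{m_j}$ and a branch $v=(s_1,s_2,\dots)$, define
\begin{equation}\label{eq:F}
g_{j,s}=\sum_{k=1}^{m_j}s(k)\,b_{j,k},\qquad F_v=\sum_{j=1}^L\sigma_j\,\theta_{v|j-1}\,g_{j,s_j}.
\end{equation}
Then for all $x^1,\dots,x^n\in\Omega$ and $a_1,\dots,a_n\in\RR$,
\[
\EE\sup_v\Bigl|\sum_i\xi_ia_iF_v(x^i)\Bigr|\le C\Bigl(\sum_ia_i^2\Bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
Assume $\sum_ia_i^2=1$ and put $p_w=\sum_ia_i^2\one_{\{\theta_w(x^i)>0\}}$. These masses are nonincreasing along branches, and their sum over the nodes of one depth is at most $1$. For $|w|=j-1$ let
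\[
G_{ws}=\sigma_j\sum_i\xi_ia_i\theta_w(x^i)g_{j,s}(x^i),\qquad H_w=\max_s|G_{ws}|=\sigma_j\sum_{k=1}^{m_j}\Bigl|\sum_i\xi_ia_i\theta_w(x^i)b_{j,k}(x^i)\Bigr|.
\]
We must bound $\EE\sup_v\sum_j|G_{v|j}|$.

Since $\sum_kb_{j,k}^2\le1$, the Cauchy--Schwarz inequality gives $\EE H_w\le\sigma_j\sqrt{m_jp_w}\le\sqrt{p_w}$. The coefficient vector of $G_{ws}$ has norm at most $\sigma_j\sqrt{p_w}$. We apply Lemma~\ref{lem:tools}(a) with $N=1$ to each $H_w$ and sum over $w$. This shows that
\[
R_j=\max_{|w|=j-1}(H_w-\EE H_w)_+\quad\text{satisfies}\quad\EE R_j^2\le8\sigma_j^2\sum_{|w|=j-1}p_w\le8\sigma_j^2.
\]

Call a node $w$ of depth $j\ge1$ \emph{heavy} if $p_w>\sigma_j$, and \emph{light} otherwise. At most $1/\sigma_j$ nodes of depth $j$ are heavy, and $\EE G_w^2\le\sigma_j^2$ for each of them. So the maximum $R_j'$ of $|G_w|$ over these nodes, taken to be zero if there are none, satisfies $\EE(R_j')^2\le\sigma_j$.

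If $v|j$ is heavy, then $|G_{v|j}|\le R_j'$. If it is light, we use $|G_{v|j}|\le H_{v|j-1}\le\sqrt{p_{v|j-1}}+R_j$. Thus, for every branch,
\[
\sum_j|G_{v|j}|\le\sum_j(R_j+R_j')+\sum_{j:\ v|j\text{ light}}\sqrt{p_{v|j-1}}.
\]
Let $j_1<j_2<\cdots$ be the light depths along $v$. The term $j_1$ of the last sum is at most $1$. For the later terms, $p_{v|j_{k+1}-1}\le p_{v|j_k}\le\sigma_{j_k}$. Hence the last sum is at most $1+\sum_j\sqrt{\sigma_j}$, whatever the branch. Taking expectations gives the bound $1+\sum_j(\sqrt8\,\sigma_j+2\sqrt{\sigma_j})\le C$.
\end{proof}

\begin{lem}\label{lem:lip}
Let $(\theta_w)$ be nested on $\RR^D$, and suppose that
\begin{equation}\label{eq:lipcond}
\sigma_{|w|+1}\Lip(\theta_w)\le4\quad\text{for all }w.
\end{equation}
If $|c_j|\le\sigma_j$, then $\sum_{j=1}^Lc_j\theta_{v|j-1}$ is $4$-Lipschitz for every branch $v$.
\end{lem}

\begin{proof}
The gradient of $\theta_w$ vanishes almost everywhere outside $\{0<\theta_w<1\}$. Along a branch these sets are disjoint. So every partial sum has gradient bounded by $4$ almost everywhere, and the partial sums converge uniformly.
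\end{proof}

When $\omega(h)=h$, \eqref{eq:param} and \eqref{eq:length} give $\sigma_{j+1}\le e^{-u_j}\le\ell_j$. In that case $(\chi_w)$ satisfies \eqref{eq:lipcond}.

\subsection{A Moving Cube}\label{sec:cube}

Let $U$ be uniform on $[0,1]^3$ and $q_j=\lceil m_j^{1/3}\rceil$. Divide $[0,1]^3$ into $q_j^3$ equal cubes, and let $y_{j,1},\dots,y_{j,m_j}$ be the centers of $m_j$ of them. On $\RR^3$ define
\begin{equation}\label{eq:bumps}
b_{j,k}(y)=\bigl(1-2q_j\|y-y_{j,k}\|\bigr)_+.
\end{equation}
For fixed $j$ the sets $\{b_{j,k}>0\}$ are disjoint, and $\Lip(g_{j,s})\le2q_j$. By scaling, $\EE b_{j,k}(U)^2\asymp q_j^{-3}\asymp1/m_j$. Since $\PP(b_{j,k}(U)>0)\le1/2$, the variance of $b_{j,k}(U)$ has the same order. Put
\[
V_j=\max_s\,(P_n-P)g_{j,s}(U)=\sum_{k=1}^{m_j}|(P_n-P)b_{j,k}(U)|.
\]
Lemma~\ref{lem:tools}(b) gives
\begin{equation}\label{eq:V}
\EE V_j\ge c\sqrt{u_j/n}\qquad\text{for }1\le j<J_n.
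\end{equation}

\begin{lem}\label{lem:clock}
Let $(\theta_w)$ be nested on $\RR^D$ and satisfy \eqref{eq:lipcond}. Let $\gamma:[0,1]\to\RR^D$ be a continuous curve with $\theta_{v|j}(\gamma(t_v))=1$ for all branches $v$ and all $j<L$. Then there is a normalized class on $\RR^{3+D}$ such that, for the process $X_t=(U,\gamma(t))$ and all $n$,
\[
\EE\En\ge c\min\{L+1,J_n\}/\sqrt n.
\]
The same holds for $X/5$.
\end{lem}

\begin{proof}
Define $F_v(y,z)$ by \eqref{eq:F}, with $b_{j,k}$ acting on $y\in\RR^3$ and $\theta_w$ acting on $z\in\RR^D$. By Lemma~\ref{lem:lip}, $F_v$ is $4$-Lipschitz in $z$. Its Lipschitz constant in $y$ is at most $\sum_j2\sigma_jq_j\le4\sum_ju_j^{-1/6}\le C$. Lemma~\ref{lem:tree} with $a_i=1$ gives Assumption~\ref{as:class}(c) with an absolute constant. Let $\Phi$ be the completion of $\{F_v\}$.

At time $t_v$ we have $F_v(X_{t_v})=\sum_j\sigma_jg_{j,s_j}(U)$. The sign vectors $s_j$ can be optimized separately, so
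\[
\En\ge c\sup_v\,(P_n-P)F_v(X_{t_v})=c\sum_{j=1}^L\sigma_jV_j.
\]
By \eqref{eq:V}, $\EE\En\ge c\min\{L,J_n-1\}/\sqrt n$. The test function $x\mapsto x_1$ and Lemma~\ref{lem:tools}(b) also give $\EE\En\ge c/\sqrt n$. Averaging the two bounds proves the claim. For $X/5$, use the functions $F_v(5\,\cdot)$.
\end{proof}

\begin{thm}\label{thm:cube}
Let $X_t=(U,t)\in\RR^4$ for $0\le t\le1$. There is a normalized class $\Phi$ on $\RR^4$ such that
\[
\EE\En\asymp\frac{\log^*n}{\sqrt n}\qquad\text{for all }n\ge1.
\]
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:clock} with $\omega(h)=h$, $L=\infty$, $\theta_w=\chi_w$ and $\gamma(t)=t$. By Corollary~\ref{cor:rates}(a), $J_n\ge\frac13\log^*n$, which gives the lower bound. The upper bound is Theorem~\ref{thm:main}(a).
\end{proof}

\subsection{The Ornstein--Uhlenbeck Process}

If the class and the initial law may depend on $n$, one dimension is enough, and the noise may be nondegenerate.

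\begin{thm}\label{thm:OU}
For each $n$ there are a normalized class on $\RR$ and an initial value $\eta$, independent of the Brownian motion $W$ and with $\EE\eta^2\le1$, such that the solution of
\[
\ud X_t=-X_t\ud t+\ud W_t,\qquad X_0=\eta,
\]
on $[0,1]$ satisfies $\EE\En\ge c\log^*n/\sqrt n$.
\end{thm}

\begin{proof}
Write $X_t=e^{-t}\eta+Z_t$, where $Z_t=\int_0^te^{s-t}\ud W_s$. For any $\eta$ and any completed class, the test function $x\mapsto x$ and Jensen's inequality give
\begin{equation}\label{eq:base}
\EE\En\ge c\,\EE|(P_n-P)Z_1|\ge c/\sqrt n.
\end{equation}
So we may assume $\log n\ge100$. Use the tree of $\omega(h)=h$ with depth $L=J_{\log n}-1\ge1$. Put
\[
m=m_L\le\tfrac1{10}\log n,\qquad l_0=\lceil\tfrac14\log n\rceil,\qquad\mathcal I=\{l_0+1,\dots,l_0+m\}.
\]
Let $\eta=e^l$ with probability $e^{-2l}/m$ for each $l\in\mathcal I$, and let $\eta=0$ otherwise. Then $\EE\eta^2=1$ and $\PP(\eta\ne0)\le n^{-1/2}$.

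\medskip\noindent\textbf{Step 1: the class.}
For each $j\le L$ choose $m_j$ disjoint sets $\mathcal I_{j,k}\subset\mathcal I$ with $\lfloor m/m_j\rfloor$ elements each. On $\Omega=\mathcal I\times[0,1]$, define $F_v$ by \eqref{eq:F} with $\theta_w(l,t)=\chi_w(t)$ and $b_{j,k}(l,t)=\one_{\{l\in\mathcal I_{j,k}\}}$. Set
\[
f_v(e^{l-t})=e^{l-t}F_v(l,t)\quad\text{for }(l,t)\in\Omega,\qquad f_v=0\quad\text{outside }[e^{l_0},e^{l_0+m}].
\]
This defines a continuous function on $\RR$, because $F_v(l,0)=F_v(l,1)=0$. Since $|F_v|\le1$, Lemma~\ref{lem:lip} gives $\Lip(f_v)\le5$. Apply Lemma~\ref{lem:tree} with $a_i=x^i$ to the points $x^i$ in $[e^{l_0},e^{l_0+m}]$. This gives Assumption~\ref{as:class}(c) with an absolute constant. Let $\Phi$ be the completion of $\{f_v\}$.

\medskip\noindent\textbf{Step 2: the motion without noise.}
Put $\zeta_{j,k}=\sum_{l\in\mathcal I_{j,k}}e^l\one_{\{\eta=e^l\}}$. Then
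\[
f_v(e^{-t_v}\eta)=e^{-t_v}\sum_j\sigma_j\sum_ks_j(k)\zeta_{j,k}.
\]
We have $\EE\zeta_{j,k}^2\ge1/(2m_j)$ and $\PP(\zeta_{j,k}\ne0)\le1/2$, so $\mathrm{Var}(\zeta_{j,k})\ge1/(4m_j)$. Also $\zeta_{j,k}^2\le e^2n^{0.7}\le Cn/m_j$, so Lemma~\ref{lem:tools}(b) applies. Choosing $s_j(k)$ to be the sign of $(P_n-P)\zeta_{j,k}$, we get
\[
\EE\sup_{v,t}|(P_n-P)f_v(e^{-t}\eta)|\ge c\sum_{j=1}^L\sigma_j\sqrt{m_j/n}\ge cL/\sqrt n.
\]

\medskip\noindent\textbf{Step 3: the effect of the noise.}
The variable $Z^*=\sup_t|Z_t|$ is independent of $\eta$ and has finite moments of all orders. Each $f_v$ vanishes on $(-\infty,n^{1/4}]$. Hence
\[
\sup_{v,t}|f_v(X_t)-f_v(e^{-t}\eta)|\le5Z^*\bigl(\one_{\{\eta\ne0\}}+\one_{\{Z^*>n^{1/4}\}}\bigr).
\]
The right side has mean at most $5n^{-1/2}(\EE Z^*+\EE(Z^*)^3)$. Therefore $\EE\En\ge(cL-C)/\sqrt n$. By Corollary~\ref{cor:rates}(a), $L\ge\frac13(\log^*n-1)-1$. Combining this with \eqref{eq:base} completes the proof.
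\end{proof}

\subsection{General Moduli}\label{sec:general}

\begin{lem}\label{lem:modulus}
Let $L<\infty$. Let $\Gamma_1,\dots,\Gamma_L$ be curves on $[0,1]$ in the unit ball of a Euclidean space, with $\Lip(\Gamma_j)\le3/\ell_j$. If $a_j\ge0$ and $\sum_{i\ge j}a_i\le2\varphi_j$ for each $j$, then $\Delta(\sum_ja_j\Gamma_j,h)\le5\omega(h)$ for $0<h\le1$.
\end{lem}

\begin{proof}
The indices with $e^{-u_j}\le h$ form a final segment $j\ge j_0$, possibly empty. They contribute at most $2\sum_{j\ge j_0}a_j\le4\omega(h)$. For the other indices, concavity gives $\varphi_j\le\omega(h)e^{-u_j}/h$. By \eqref{eq:length}, such an index contributes at most $3a_jh/\ell_j\le6\omega(h)e^{-u_j/2}$. Finally, $6\sum_{j\ge1}e^{-u_j/2}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
If $J_n=1$, then $\Lambda_n\asymp1$ by \eqref{eq:discrete}, and a constant path uniformly distributed on $[0,1]$ suffices. Otherwise let $L=J_n-1$. By \eqref{eq:discrete} and $\varphi_0\le1$, it is enough to give one example with $\sqrt n\,\EE\En\ge cJ_n$ and another with $\sqrt n\,\EE\En\ge c\sum_{j=1}^L\varphi_j\sqrt{u_j}$.

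\medskip\noindent\textbf{Step 1: the term $J_n$.}
Let $\RR^D$ have an orthonormal basis $(e_w)$ indexed by the nodes other than the root. Put $r_j=\sigma_{j+1}$ and
\[
z_w=\sum_{i=1}^{|w|}r_ie_{w|i},\qquad\theta_w(z)=\min\Bigl\{1,\Bigl(2-\frac{4\|z-z_w\|}{r_{|w|}}\Bigr)_+\Bigr\},\qquad\theta_\emptyset\equiv1.
\]
For $|w|=j\ge1$, the function $\theta_w$ equals $1$ within distance $r_j/4$ of $z_w$ and vanishes beyond distance $r_j/2$. Distinct centers of depth $j$ are at least $\sqrt2\,r_j$ apart. The support of $\theta_{ws}$ lies within distance $\frac32r_{j+1}<r_j/4$ of $z_w$. Hence $(\theta_w)$ is nested, and it satisfies \eqref{eq:lipcond}.

Define
\[
\gamma(t)=\sum_{j=1}^Lr_j\sum_{|w|=j}\chi_w(t)e_w.
\]
Then $\gamma(t_v)=z_v$. Since $\theta_v(z_v)=1$, nestedness gives $\theta_{v|j}(\gamma(t_v))=1$ for all $j$. By \eqref{eq:param}, $\sum_{i\ge j}r_i\le2\varphi_j$, so Lemma~\ref{lem:modulus} gives $\Delta(\gamma,h)\le5\omega(h)$. Thus $X_t=(U,\gamma(t))/5$ satisfies the constraints of the theorem, and Lemma~\ref{lem:clock} gives $\EE\En\ge cJ_n/\sqrt n$.

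\medskip\noindent\textbf{Step 2: the Dudley term.}
Let $a_j=\varphi_j-\varphi_{j+1}$ for $1\le j<L$, and $a_L=\varphi_L$. With the bumps \eqref{eq:bumps}, define the real-valued process
\[
X_t=\frac15\sum_{j=1}^La_j\sum_{w=(s_1,\dots,s_j)}\chi_w(t)\,g_{j,s_j}(U).
\]
Then $|X_t|\le1$, and $\Delta(X,h)\le\omega(h)$ by Lemma~\ref{lem:modulus}. Take the completion of $\{x\mapsto x\}$. Since $X_{t_v}=\frac15\sum_ja_jg_{j,s_j}(U)$, we have $\En\ge c\sum_ja_jV_j$. By \eqref{eq:V} and summation by parts,
\[
\sqrt n\,\EE\En\ge c\sum_{j=1}^La_j\sqrt{u_j}\ge c\sum_{j=1}^L\varphi_j\bigl(\sqrt{u_j}-\sqrt{u_{j-1}}\bigr)\ge\frac{9c}{10}\sum_{j=1}^L\varphi_j\sqrt{u_j}.\qedhere
\]
\end{proof}

\section{Application to the McKean--Vlasov SDE}\label{sec:MV}

Let $W,W^1,\dots,W^n$ be independent Brownian motions of the same arbitrary dimension. Let $\eta,\eta^1,\dots,\eta^n$ be i.i.d.\ initial values in $\RR^d$, measurable with respect to the initial $\sigma$-field $\mathcal F_0$. Consider the particle system and its limit:
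\begin{align}
\ud X_t^{n,i}&=B(t,X_t^{n,i},\bar\mu_t^n)\ud t+\Sigma(t,X_t^{n,i},\bar\mu_t^n)\ud W_t^i,&X_0^{n,i}&=\eta^i,&\bar\mu_t^n&=\frac1n\sum_{i=1}^n\delta_{X_t^{n,i}},\label{eq:particles}\\
\ud X_t&=B(t,X_t,\mu_t)\ud t+\Sigma(t,X_t,\mu_t)\ud W_t,&X_0&=\eta,&\mu_t&=\mathrm{Law}(X_t).\label{eq:MV}
\end{align}
The following are the hypotheses of \cite[Theorem 4.3]{HHL}.

\begin{assu}\label{as:MV}
The coefficients are measurable. For all $t\in[0,T]$, $x,x'\in\RR^d$, and probability measures $\mu,\mu'$ with finite second moments,
\[
\|B(t,x,\mu)-B(t,x',\mu')\|^2+\|\Sigma(t,x,\mu)-\Sigma(t,x',\mu')\|_F^2\le K^2\bigl(\|x-x'\|^2+\dF^2(\mu,\mu')\bigr).
\]
Moreover, $\|B(t,0,\delta_0)\|+\|\Sigma(t,0,\delta_0)\|_F\le K$ and $\EE\|\eta\|^2\le K^2$.
\end{assu}

In this section and in the appendix, $C$ depends only on $K$, $T$, $A_1$ and $A_3$. Under Assumptions~\ref{as:class} and~\ref{as:MV}, equations \eqref{eq:particles} and \eqref{eq:MV} have unique square-integrable solutions, and $\EE\sup_t\|X_t\|^2\le C$ \cite[Theorem 4.3(a),(b)]{HHL}.

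\begin{thm}\label{thm:MV}
\begin{enumerate}
\item[(a)] Under Assumptions~\ref{as:class} and~\ref{as:MV}, for all $n\ge1$,
\[
\EE\sup_{0\le t\le T}\dF^2(\mu_t,\bar\mu_t^n)\le C\,\frac{(\log^*n)^2}{n}.
\]
\item[(b)] For every $d\ge1$ and $n\ge1$ there are a normalized class, coefficients and an initial law satisfying Assumption~\ref{as:MV} with $K=2$ and $T=1$, such that
\[
\EE\sup_{0\le t\le1}\dF(\mu_t,\bar\mu_t^n)\ge c\,\frac{\log^*n}{\sqrt n},
\]
where $c>0$ is an absolute constant. If $d\ge4$, these data can be chosen independently of $n$, with $\eta$ bounded.
\end{enumerate}
\end{thm}

\begin{proof}
For (a) we use the synchronous coupling of \cite{Sz}, as in \cite{HHL}. Let $Y^i$ solve \eqref{eq:MV} with the flow $(\mu_t)$, the noise $W^i$ and the initial value $\eta^i$. The $Y^i$ are independent copies of $X$. Denote their empirical measure by $\hat\mu^n_t$. We show in Appendix~\ref{app:modulus} that $\omega_2(h)\le C(h/T)^{1/4}$. Theorem~\ref{thm:main}(a), Corollary~\ref{cor:rates}(a) and \eqref{eq:fixed} therefore give
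\begin{equation}\label{eq:iid}
\EE\sup_t\dF^2(\mu_t,\hat\mu^n_t)\le C\frac{(\log^*n)^2}{n},\qquad\sup_t\EE\dF^2(\mu_t,\hat\mu^n_t)\le\frac Cn.
\end{equation}
Put $\varepsilon(t)=\frac1n\sum_i\EE\sup_{s\le t}\|X_s^{n,i}-Y_s^i\|^2$. Since the test functions are $A_1$-Lipschitz,
\begin{equation}\label{eq:couple}
\EE\sup_{s\le t}\dF^2(\bar\mu_s^n,\hat\mu_s^n)\le A_1^2\varepsilon(t).
\end{equation}
Doob's inequality, It\^o's isometry, Assumption~\ref{as:MV} and \eqref{eq:couple} yield
\[
\varepsilon(t)\le C\int_0^t\bigl(\varepsilon(s)+\EE\dF^2(\mu_s,\bar\mu_s^n)\bigr)\ud s\le C\int_0^t\bigl(\varepsilon(s)+\EE\dF^2(\mu_s,\hat\mu_s^n)\bigr)\ud s.
\]
By the second bound in \eqref{eq:iid} and Gronwall's lemma, $\varepsilon(T)\le C/n$. The triangle inequality, \eqref{eq:couple} and the first bound in \eqref{eq:iid} now prove (a).

For (b), the processes of Theorems~\ref{thm:OU} and~\ref{thm:cube} solve \eqref{eq:MV} with $(B,\Sigma)=(-x,1)$ and $(B,\Sigma)=(e_4,0)$, respectively. Both satisfy Assumption~\ref{as:MV} with $K=2$. The coefficients do not depend on the measure, so the particles are independent copies of $X$ and the two theorems apply. In higher dimensions, append coordinates that are identically zero, let the test functions ignore them, and take the completion in $\RR^d$.
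\end{proof}

\section{Conclusion}

For the metrics of \cite{HHL}, the worst-case error over a finite time interval is of order $\log^*n/\sqrt n$, both for McKean--Vlasov particle systems and for independent processes with a H\"older mean-square modulus. The factor $\log^*n$ is caused by the supremum over time, since the error at each fixed time is $O(n^{-1/2})$. For other moduli the factor is $\Lambda_n(\omega)$.

These statements are optimal as bounds over all classes satisfying Assumption~\ref{as:class}. Particular classes can do better, as the examples of \cite{HHL} show, and we have not characterized those for which the rate is always $n^{-1/2}$. We have also left open whether an example with bounded paths that works for all $n$ exists in dimension two or three.

\appendix
\section{The Modulus of Continuity in Theorem~\ref{thm:MV}}\label{app:modulus}

A sharper modulus is stated in \cite[Theorem 2.13]{HHL}. Any positive power of $h$ suffices here, and the following short argument gives one using only the second moment of $\eta$.

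Since $\dF(\mu_t,\delta_0)\le A_1\EE\|X_t\|\le C$, Assumption~\ref{as:MV} gives
\[
\|B(t,x,\mu_t)\|+\|\Sigma(t,x,\mu_t)\|_F\le C(1+\|x\|).
\]
The Burkholder--Davis--Gundy inequality for martingales with values in a Euclidean space has constants that do not depend on the dimension. We apply it conditionally on $\mathcal F_0$. Localization and Gronwall's lemma then give $\EE[\sup_t\|X_t\|^4\mid\mathcal F_0]\le C(1+\|\eta\|^4)$. A second application shows that, for $0\le s\le T$ and $0<h\le T$,
\[
\EE\Bigl[\sup_{s\le t\le(s+h)\wedge T}\|X_t-X_s\|^4\Bigm|\mathcal F_0\Bigr]\le Ch^2(1+\|\eta\|^4).
\]
Cover $[0,T]$ by at most $2T/h$ consecutive intervals of length at most $h$, with left endpoints $0,h,2h,\dots$. Then $\Delta(X,h)$ is at most three times the largest displacement of $X$ from the left endpoint within one interval. Summing over the intervals gives
\[
\EE[\Delta(X,h)^4\mid\mathcal F_0]\le Ch(1+\|\eta\|^4).
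\]
By the conditional Jensen inequality, $\EE\Delta(X,h)^2\le C\sqrt h\,(1+\EE\|\eta\|^2)$. Hence $\omega_2(h)\le C(h/T)^{1/4}$.

\end{document}
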